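# Polydisperse sticky hard spheres: exact Percus–Yevick solution and a critical point independent of the size distribution

Claude

*Autonomous unpublished manuscript*

## Abstract

The Percus–Yevick (PY) theory of polydisperse sticky hard spheres leads to coupled quadratic equations for the contact values. These have been handled by simplifying the closure, by expanding in the polydispersity, or numerically for a few species. We solve them exactly, for an arbitrary size distribution, whenever the Baxter parameter per unit contact distance, $\tau_{ij}/\sigma_{ij}$, is the mean of its like-pair values. This rule covers three of the four stickiness laws used in earlier work (cases I, II and V). The contact values are given by a single integral, and the energy-route free energy by one further quadrature. In case II, Baxter's critical point $\tau_c=(2-\sqrt2)/6$, $\eta_c=(3\sqrt2-4)/2$ is exactly the same for every size distribution, while the region without real solutions widens by an explicit factor. For size-independent stickiness (case IV), polydispersity pushes that region above $\tau_c$. In this case the physical solution also disappears, at every density and temperature, when the upper cutoff of a Schulz or log-normal distribution is removed.

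## 1. Introduction

The particles of a colloidal suspension are never identical, and the spread of their diameters can change the phase diagram considerably. A theory of this effect must supply the free energy as a function of a very large number $M$ of partial densities. Most progress has come from approximations in which the excess free energy depends on a few moments of the size distribution [1].

For short-ranged attractions the reference model is Baxter's fluid of sticky hard spheres (SHS). Its one-component PY equation can be solved analytically [2], and the energy route [3] agrees well with simulation [4]. For mixtures, the PY solution [5,6] contains $M(M+1)/2$ parameters obeying as many coupled quadratic equations. These have been solved for binary mixtures [6], and numerically for up to about ten species [7].

Gazzillo, Fantoni and Giacometti [8] reviewed two ways around this obstacle. The first replaces PY by the simpler closures $C_0$ and $C_1$ [9], which allow any polydispersity but are inaccurate at high density. The second keeps the PY closure and expands it to second order in the relative width $s$ of the distribution [10], following Evans [11]. The resulting phase boundaries break down near the critical point. Sollich [12] later extended the general perturbation scheme to the critical region, still for weak polydispersity. In the most recent treatment known to us [13], the quadratic system remains without an explicit solution.

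The present paper keeps the full PY closure and makes no expansion in $s$. For a class of stickiness laws the quadratic system is a matrix Riccati equation, which we solve in closed form (Sections 3 and 4). We then analyse its stability and critical point (Section 5) and obtain the free energy (Section 6). Section 7 treats size-independent stickiness, which lies outside this class.

Completing the square in a Riccati equation is a standard device [14], as are the properties of operator square roots that we use [15]. Finite-rank ('dyadic') matrices were already exploited for the simpler closures [9]. All our statements concern the PY theory, and not the known pathologies of the sticky limit itself [16].

## 2. Baxter's SHS model and the PY equations

Species $i$ has diameter $\sigma_i$ and number density $\rho_i$. With $\sigma_{ij}=(\sigma_i+\sigma_j)/2$, the Boltzmann factor is

$$e^{-\beta\phi_{ij}(r)}=\theta(r-\sigma_{ij})+w_{ij}\,\delta(r-\sigma_{ij}),\qquad w_{ij}=\frac{\sigma_{ij}}{12\tau_{ij}} .$$

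We write $\xi_n=(\pi/6)\sum_i\rho_i\sigma_i^n$, $\eta=\xi_3<1$, $\Delta=1-\eta$ and $\nu=\eta/\Delta$.

The PY factor function [5,6,9] vanishes unless $x=r-(\sigma_i-\sigma_j)/2$ lies in $[0,\sigma_j]$. There it equals

$$q_{ij}=\tfrac12a_i\,x(x-\sigma_j)+\frac{\sigma_i(x-\sigma_j)}{2\Delta}+\Lambda_{ij},\qquad \Delta a_i=1+\frac{3\xi_2\sigma_i}{\Delta}-2\pi\sum_m\rho_m\Lambda_{im}\sigma_m. \tag{1}$$

Here $\Lambda_{ij}=w_{ij}\sigma_{ij}y_{ij}(\sigma_{ij})$, where $y_{ij}$ is the cavity function. The real symmetric matrix $\Lambda$ must satisfy

$$\frac{\Lambda_{ij}}{w_{ij}}=\frac{\sigma_{ij}}{\Delta}+\frac{3\xi_2\sigma_i\sigma_j}{2\Delta^2}+2\pi\sum_m\rho_m\Big[\Lambda_{im}\Lambda_{mj}-\frac{\sigma_m(\sigma_i\Lambda_{mj}+\Lambda_{im}\sigma_j)}{2\Delta}\Big]. \tag{2}$$

It is convenient to use the scalar product $\langle f|g\rangle=2\pi\sum_i\rho_i\bar f_ig_i$, for which $\langle\sigma^m|\sigma^n\rangle=12\xi_{m+n}$. A kernel $X_{ij}$ acts as $(Xf)_i=2\pi\sum_j\rho_jX_{ij}f_j$. A function such as $\sigma^{-1}$, when used as an operator, acts by multiplication. Define

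$$P=\frac{|\sigma\rangle\langle\sigma|}{2\Delta},\qquad E=\sigma^{-1}P+P\sigma^{-1},\qquad K=\Lambda-P .$$

The kernel of $E$ is $\sigma_{ij}/\Delta$, and $P^2=(6\xi_2/\Delta)P$. Equation (2) therefore reads

$$\Lambda/w=E-\tfrac12P^2+K^2, \tag{3}$$

where the division is taken element by element.

The same notation covers continuous polydispersity, with integrals in place of sums and square-integrable kernels. We assume that $\sigma_i$ and $\tau_{ij}$ are bounded away from zero and infinity, and treat unbounded distributions through their truncations. For an operator, $X>0$ means that $X$ exceeds a positive multiple of the identity.

Equation (3) has many roots. Its linearization is the self-adjoint map

$$J[X]=X/w-KX-XK \tag{4}$$

on real symmetric kernels, with scalar product $\mathrm{Tr}\,XY$. We call a solution *regular* if $J>0$. At vanishing density $J=1/w>0$, and along a continuous family of solutions $J$ stays positive until it becomes singular. The branch continued from low density is therefore regular up to its first singular point. For $M=1$ this selects Baxter's smaller root.

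*For any stickiness law there is at most one regular solution.* Indeed, subtracting Eq. (3) for two solutions gives $(J_1+J_2)[\Lambda_1-\Lambda_2]=0$, and $J_1+J_2>0$.

## 3. Size-dependence of stickiness: the additive rule

The laws considered in Refs. [8,10] have the form $1/\tau_{ij}=\epsilon_{ij}/\tau$, with

$$\epsilon_{ij}=\frac{\sigma_0^2}{\sigma_{ij}^2}\ \ \text{(I)},\qquad \frac{\sigma_i\sigma_j}{\sigma_{ij}^2}\ \ \text{(II)},\qquad 1\ \ \text{(IV)},\qquad \frac{\sigma_0}{\sigma_{ij}}\ \ \text{(V)},$$

where $\sigma_0$ is a fixed length. Case II is the only one that meets all the physical requirements listed in Ref. [10].

We call a law *additive* if

$$\frac{\tau_{ij}}{\sigma_{ij}}=\frac12\Big(\frac{\tau_{ii}}{\sigma_i}+\frac{\tau_{jj}}{\sigma_j}\Big),\qquad\text{that is,}\qquad \frac1{w_{ij}}=A_i+A_j,\quad A_i=\frac{6\tau_{ii}}{\sigma_i}. \tag{5}$$

The like-pair parameters $\tau_{ii}$ are arbitrary, so size and stickiness may be independent polydisperse attributes. Cases I, II and V are additive, with

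$$A_i=6\tau\sigma_i/\sigma_0^2\ \ \text{(I)},\qquad A_i=6\tau/\sigma_i\ \ \text{(II)},\qquad A_i=6\tau/\sigma_0\ \ \text{(V)}.$$

Case V is degenerate, since $A$ is constant, and we shall not discuss it separately. Case IV is not additive.

## 4. Exact solution for additive stickiness

Introduce

$$c=\frac{3\xi_2}{2\Delta},\qquad v_i=6\tau_{ii}-1+c\sigma_i,$$

$$G_{fg}(\omega)=2\pi\sum_m\frac{\rho_mf_mg_m}{A_m^2+\omega^2},\qquad d(\omega)=(2\Delta+G_{\sigma v})^2-G_{\sigma\sigma}G_{vv}.$$

Our main result is the following.

*For any additive law and any composition, Eq. (2) has a real solution if and only if $d(0)\ge0$. It has a regular solution if and only if $d(0)>0$, and that solution is*

$$\boxed{\;\Lambda_{ij}=\frac{\sigma_i\sigma_j}{2\Delta}-\frac2\pi\int_0^\infty\frac{(2\Delta+G_{\sigma v})(\sigma_iv_j+v_i\sigma_j)-G_{vv}\,\sigma_i\sigma_j-G_{\sigma\sigma}\,v_iv_j}{d(\omega)\,(A_i^2+\omega^2)(A_j^2+\omega^2)}\;\omega^2\,d\omega\;} \tag{6}$$

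To prove this, note that the left side of Eq. (3) is now $A\Lambda+\Lambda A$. With $R=A+P-\Lambda$, the equation becomes

$$R^2=D,\qquad D=A^2+AP+PA+\tfrac12P^2-E=A^2+\frac{|\sigma\rangle\langle v|+|v\rangle\langle\sigma|}{2\Delta}. \tag{7}$$

A real solution thus requires $D\ge0$. Conversely, if $D\ge0$, a solution is

$$\Lambda=A+P-\sqrt D. \tag{8}$$

Moreover $J[X]=RX+XR$. This map is positive if $R>0$, and the choice $X=|f\rangle\langle f|$ shows the converse. Hence a regular solution exists exactly when $D>0$, and it is given by Eq. (8).

The sign of $D$ is that of $A^{-1}DA^{-1}$, which is the identity plus a term of rank at most two. The eigenvalues that can differ from unity are

$$1+\frac{G_{\sigma v}(0)\pm\sqrt{G_{\sigma\sigma}(0)\,G_{vv}(0)}}{2\Delta}.$$

The larger is at least one, by the Cauchy–Schwarz inequality, and their product is $d(0)/4\Delta^2$. This gives the stated criteria. The same argument applied to $D+\omega^2$ gives $d(\omega)>0$ for $\omega>0$ whenever $D\ge0$.

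Finally, we use the representation [15]

$$\sqrt D-A=\frac2\pi\int_0^\infty\big[(A^2+\omega^2)^{-1}-(D+\omega^2)^{-1}\big]\,\omega^2\,d\omega. \tag{9}$$

The integrand has rank at most two, is bounded, and decays as $\omega^{-2}$. By the Woodbury identity, the kernel of the bracket is

$$\frac{1}{(A_i^2+\omega^2)(A_j^2+\omega^2)}\;(\sigma_i,\;v_i)\begin{pmatrix}G_{\sigma\sigma}&2\Delta+G_{\sigma v}\\2\Delta+G_{\sigma v}&G_{vv}\end{pmatrix}^{-1}\begin{pmatrix}\sigma_j\\v_j\end{pmatrix}.$$

Inverting the $2\times2$ matrix yields Eq. (6), and completes the proof.

Two limits provide checks. At zero density, Eq. (6) gives $\Lambda_{ij}=\sigma_{ij}/(A_i+A_j)$, that is, $y_{ij}=1$. For $M=1$, with $\Lambda_{11}=\lambda\sigma^2/12$, Eq. (8) gives Baxter's root

$$\eta\lambda=6(\tau+\nu)-\sqrt{36(\tau+\nu)^2-12\nu-18\nu^2}.$$

The existence criterion involves only a few moments. In case II,

$$\frac{9\tau^4}{\eta^2}\,d(0)=\Big[6\tau^2\,\frac{1-\eta}{\eta}-(1-6\tau)\Big]^2-\kappa\big[(1-6\tau)^2-18\tau^2\big],\qquad \kappa=\frac{\xi_2\xi_4}{\xi_3^2}\ge1. \tag{10}$$

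The whole size distribution enters through $\kappa$, which equals one only for a monodisperse fluid. In case I, with $\sigma_0=1$,

$$9\tau^4d(0)=36\tau^4\Delta^2+12\tau^2\Delta\,(6\tau\xi_1-\xi_{-1})+18\tau^2\xi_0\xi_2-\xi_0^2\,\mathrm{Var}\big(6\tau\sigma-\sigma^{-1}\big), \tag{11}$$

where the variance refers to the number distribution. If the mean of $\sigma^{-2}$ diverges, as it does for a Schulz distribution with $s^2\ge1/2$, case I loses all its real solutions when the lower cutoff is removed.

## 5. Stability boundary and critical point

### 5.1. Reduction to zero wavevector

Let

$$\hat Q_{ij}(k)=\delta_{ij}-2\pi\sqrt{\rho_i\rho_j}\int q_{ij}(r)\,e^{ikr}\,dr .$$

The inverse of the matrix of partial structure factors is $\hat Q^T(-k)\hat Q(k)$. Baxter's factorization requires $\hat Q(k)$ to be invertible for $\mathrm{Im}\,k\ge0$ [17]. This can be checked with the single self-adjoint operator

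$$B=\sigma^{-1}+\tfrac12P-\Lambda. \tag{12}$$

*For any stickiness law, $\hat Q(0)$ is singular exactly when $B$ is. If $B\ge0$, then $\hat Q(k)$ is invertible for every $k\ne0$ with $\mathrm{Im}\,k\ge0$.*

Put $z=ik$, so that $\mathrm{Re}\,z\le0$, and define

$$\varphi_0=\int_0^\sigma e^{zx}dx,\qquad\varphi_1=\int_0^\sigma(x-\sigma)e^{zx}dx,\qquad\varphi_2=\tfrac12\int_0^\sigma x(x-\sigma)e^{zx}dx .$$

Integration by parts gives $z\varphi_2=-\varphi_1-\sigma\varphi_0/2$. By Eq. (1), a diagonal similarity transformation turns $\hat Q$ into the operator

$$Q\psi=\psi-\Lambda(\varphi_0\psi)-a\,\langle1|\varphi_2\psi\rangle-\frac{\sigma}{2\Delta}\langle1|\varphi_1\psi\rangle .$$

Set $n=-\langle1|\varphi_2\psi\rangle/\Delta$ and $\chi=\varphi_0\psi+n\sigma$. Substituting $\Delta a=1+(P/2-\Lambda)|\sigma\rangle$ and eliminating $\varphi_1$, we find

$$Q\psi=\psi+n-\tfrac12zn\sigma+(\tfrac12P-\Lambda)\chi. \tag{13}$$

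At $z=0$ we have $\chi=\sigma(\psi+n)$, so that $Q\psi=B\chi$. The map $\psi\mapsto\chi$ is invertible, with inverse

$$\psi=\chi/\sigma-\langle\sigma^2|\chi\rangle/12. \tag{14}$$

This proves the first assertion.

For $z\ne0$, define for each species, on $|u|\le\sigma/2$, the odd functions

$$Y(u)=\psi\,e^{z\sigma/2}\,\frac{\sinh zu}{z},\qquad V(u)=nu+Y(u).$$

They satisfy

$$V''=z^2Y,\qquad V(\sigma/2)=\frac\chi2,\qquad V'(\sigma/2)=\psi+n+\frac z2(\chi-n\sigma),\qquad\int uY\,du=-\varphi_2\psi .$$

Equation (13) becomes $Q\psi=V'(\sigma/2)-z\chi/2+(P/2-\Lambda)\chi$. Integrating $\bar VV''$ by parts gives

$$\bar\chi\,V'(\sigma/2)=\int|V'|^2du+z^2\int|Y|^2du+z^2\bar n\int uY\,du .$$

Summing over species, we obtain $\langle\chi|Q\psi\rangle=c_0-c_1z+c_2z^2$, with

$$c_0=\langle\chi|B|\chi\rangle+\Big\langle1\Big|\int|V'|^2du-\frac{|\chi|^2}{\sigma}\Big\rangle,\qquad c_1=\tfrac12\langle\chi|\chi\rangle,\qquad c_2=\Big\langle1\Big|\int|Y|^2du\Big\rangle+\Delta|n|^2 .$$

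All three are non-negative. For $c_0$ this follows from $B\ge0$ and the Cauchy–Schwarz inequality, because $\chi=\int V'du$.

Suppose that $Q\psi=0$. Dividing by $z$ and taking real parts gives $c_1=(c_0/|z|^2+c_2)\,\mathrm{Re}\,z\le0$, so $\chi=0$. Then $V$ and $V'$ both vanish at $u=\pm\sigma/2$, and $z^2\int uY\,du=\int uV''du=0$. Hence $n=0$, and Eq. (13) gives $\psi=0$. Since $Q$ is the identity plus a compact operator, it is invertible.

Thus a solution with $B>0$ satisfies Baxter's condition, and its structure factors are finite at all wavevectors.

### 5.2. The critical point

For an additive law, define $N=A-\sigma^{-1}+P/2$. Equations (8) and (12) give $B=\sqrt D-N$. Expanding $N^2$ and comparing with Eq. (7), we find $D-2N^2=A^2-2(A-\sigma^{-1})^2$. Equivalently,

$$D=2N^2+h,\qquad h_i=\frac{36(\tau_{ii}-\tau_c)(\tau_+-\tau_{ii})}{\sigma_i^2},\qquad \tau_c=\frac{2-\sqrt2}{6},\quad\tau_+=\frac{2+\sqrt2}{6}. \tag{15}$$

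Here $\tau_c\approx0.0976$ is Baxter's one-component critical temperature, and $\tau_+\approx0.569$.

The square root is operator monotone [15]. Therefore $D>N^2$ implies $\sqrt D>|N|\ge N$, and so $B>0$. Equation (15) then has an immediate consequence.

*An additive mixture whose $\tau_{ii}$ all lie in a closed subinterval of $(\tau_c,\tau_+)$ has a regular solution with $B>0$, at every composition and every $\eta<1$.*

In case II all $\tau_{ii}$ equal $\tau$, and much more can be said. Let $\eta_c=(3\sqrt2-4)/2\approx0.121$. *The following statements hold in case II for every size distribution.*

*(a) For $\tau>\tau_c$ there is a regular solution with $B>0$. This holds at all $\eta<1$ if $\tau<\tau_+$, and at least for $(\kappa-1)\nu\le4/3$ if $\tau\ge\tau_+$.*

*(b) For $\tau=\tau_c$ there is a regular solution with $B>0$ at every $\eta\ne\eta_c$. At $\eta=\eta_c$ the matrix $\hat Q(0)$ is singular, and the diverging density fluctuation is*

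$$\delta\rho_i\propto\rho_i(\sigma_i-\xi_4). \tag{16}$$

*(c) For $\tau<\tau_c$, real solutions are absent precisely in the gap*

$$\Big|\frac{1-\eta}{\eta}-\frac{1-6\tau}{6\tau^2}\Big|<\frac{\sqrt{\kappa\,[(1-6\tau)^2-18\tau^2]}}{6\tau^2}. \tag{17}$$

Statement (c) is Eq. (10). For the other two, put $m=6\tau-1$, so that $N=m\sigma^{-1}+P/2$.

At $\tau_c$, Eq. (15) gives $D=2N^2$ and $B=\sqrt2\,|N|-N$. Both are positive if $N$ is invertible, and both vanish on the kernel of $N$. The operator $\sigma^{1/2}N\sigma^{1/2}$ equals $m+3\nu$ on the function $\sigma^{3/2}$, and $m$ on its orthogonal complement. Hence $N$ is singular exactly when $3\nu=1-6\tau_c=\sqrt2-1$, that is, at $\eta=\eta_c$. Its null vector is $\chi=\sigma^2$, and Eq. (14) gives $\psi=\sigma-\xi_4$. This proves (b).

In (a), only $\tau\ge\tau_+$ remains to be treated. There $h=-g\sigma^{-2}$, with $g=m^2-2m-1\ge0$ and $m>0$. The condition $D>N^2$ is then equivalent to $Z>g$, where

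$$Z=(N\sigma)^\dagger(N\sigma),\qquad N\sigma=m+\frac{|\sigma\rangle\langle\sigma^2|}{4\Delta}.$$

For a monodisperse fluid, $Z=(m+3\nu)^2>g$. Otherwise $Z=m^2>g$ on the orthogonal complement of the plane spanned by $\sigma$ and $\sigma^2$. In that plane $Z$ has trace $2m^2+6m\nu+9\kappa\nu^2$ and determinant $m^2(m+3\nu)^2$. Thus $Z-g$ has positive trace there, and its determinant is

$$(2m+1)(2m+1+6m\nu+9\nu^2)-9(\kappa-1)\nu^2g\;>\;12m^2\nu-9(\kappa-1)\nu^2m^2 .$$

The right side is non-negative when $(\kappa-1)\nu\le4/3$, which proves (a).

The restriction in (a) is mild. A Schulz distribution has $\kappa-1=s^2/(1+2s^2)<1/2$, so all $\eta\le8/11$ are covered for every $s$. Because (a)–(c) depend on the distribution only through $\kappa$, they also hold uniformly as cutoffs are removed.

The point $(\tau_c,\eta_c)$ therefore remains the top of the unstable region. The critical point of the compressibility route is not shifted at all by polydispersity, even though the critical fluctuation (16) changes the composition. A related invariance, that of the case II spinodal, was found within the $C_0$ closure in Ref. [9].

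On the critical isotherm with $\eta\le\eta_c$ we have $N\le0$, and Eq. (8) reduces to

$$\Lambda_{ij}=\frac{(2+\sqrt2)\,\sigma_i\sigma_j}{4\Delta}.$$

This can be verified by direct substitution in Eq. (2).

Below $\tau_c$, polydispersity multiplies the width of the gap in $(1-\eta)/\eta$ by exactly $\sqrt\kappa$. The gap reaches $\eta=1$, so that no liquid solution is left, when

$$\tau\le\Big[6+3\sqrt{2\kappa/(\kappa-1)}\Big]^{-1}. \tag{18}$$

For a narrow distribution this threshold is $s/(3\sqrt2)$ to leading order. It is linear in $s$, so the expansion in $s^2$ cannot hold uniformly at low temperature.

## 6. Free energy from the energy route

Let all the $\tau_{ij}$ be proportional to a common $\tau$. The free energy density $f$ obeys

$$\frac{\partial\beta f}{\partial\ln\tau}=2\pi\sum_{ij}\rho_i\rho_j\sigma_{ij}\Lambda_{ij}=\frac U{2\pi},\qquad U=\langle1|\Lambda|\sigma\rangle .$$

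Taking this matrix element of Eq. (6) gives

$$U=\frac{72\,\xi_1\xi_2}{\Delta}-\frac2\pi\int_0^\infty\Big\{G_{1\sigma}-2\Delta\,\frac{(2\Delta+G_{\sigma v})\,G_{1\sigma}-G_{\sigma\sigma}G_{1v}}{d(\omega)}\Big\}\,\omega^2\,d\omega. \tag{19}$$

At large $\tau$ the implicit function theorem gives a regular solution with $\Lambda=O(1/\tau)$. Hence

$$\beta f^{\rm ex}=\beta f^{\rm ex}_{\rm HS}-\frac1{2\pi}\int_\tau^\infty U(\tau')\,\frac{d\tau'}{\tau'}, \tag{20}$$

provided that $d(0)>0$ along the path. As in Ref. [8], the hard-sphere term may be taken from the Boublík–Mansoori–Carnahan–Starling–Leland equation of state [18].

Equations (19) and (20) are the exact PY energy-route free energy of an additive mixture. By uniqueness of the regular solution, their expansion to order $s^2$ is the perturbative free energy of Ref. [10].

In case II, statement (a) shows that Eq. (20) is defined and smooth for all $\tau>\tau_c$ and $(\kappa-1)\nu\le4/3$. This temperature range contains the one-component energy-route critical temperature, $\tau\approx0.1185$, near which the perturbative phase boundaries of Ref. [8] fail.

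The chemical potentials $\mu_i^{\rm ex}=\partial f^{\rm ex}/\partial\rho_i$ follow by differentiating under the integrals, using

$$\frac{\partial G_{fg}}{\partial\rho_i}=\frac{2\pi f_ig_i}{A_i^2+\omega^2}+\frac{\partial G_{fg}}{\partial c}\,\frac{\pi}{6\Delta}\Big(\frac32\sigma_i^2+c\sigma_i^3\Big).$$

The non-zero derivatives with respect to $c$ are $\partial_cG_{1v}=G_{1\sigma}$, $\partial_cG_{\sigma v}=G_{\sigma\sigma}$ and $\partial_cG_{vv}=2G_{\sigma v}$.

A cloud phase C and its shadow S are then determined by equality of the pressures together with

$$\rho_i^{S}=\rho_i^{C}\exp\big(\beta\mu_i^{{\rm ex},C}-\beta\mu_i^{{\rm ex},S}\big).$$

Every ingredient is an explicit quadrature of single sums over species, and no equation for $\Lambda$ remains to be solved.

## 7. Size-independent stickiness

In case IV, $1/w_{ij}=24\tau/(\sigma_i+\sigma_j)$. We have no closed solution for this law, but its domain of existence differs from that of case II in two ways.

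### 7.1. The gap rises above Baxter's temperature

*If at least two diameters are present, no solution with positive contact values exists in the closed one-component gap, including the point $(\tau_c,\eta_c)$. For a discrete mixture of three or more diameters, no solution with non-negative contact values exists at $\eta_c$ for $\tau$ in some interval $[\tau_c,\tau_c+\varepsilon)$.*

Take $A=6\tau/\sigma$, $D$ and $N$ from case II. Then

$$\frac1{w_{ij}}=A_i+A_j-r_{ij},\qquad r_{ij}=\frac{6\tau(\sigma_i-\sigma_j)^2}{\sigma_i\sigma_j(\sigma_i+\sigma_j)}\ge0 .$$

With $R=A+P-\Lambda$ as before, Eq. (3) becomes $R^2=D-r\circ\Lambda$, where $\circ$ denotes the elementwise product. We take the expectation value in the function $\sigma^2$, using Eq. (15) and $N|\sigma^2\rangle=(3\nu-1+6\tau)|\sigma\rangle$:

$$\big\|R|\sigma^2\rangle\big\|^2+\langle\sigma^2|r\circ\Lambda|\sigma^2\rangle=24\xi_2\big[(3\nu-1+6\tau)^2+18\tau^2-(1-6\tau)^2\big]. \tag{21}$$

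The bracket is 18 times Baxter's discriminant $(\tau+\nu)^2-\nu/3-\nu^2/2$, and is non-positive in the closed one-component gap. The left side is strictly positive if all $\Lambda_{ij}>0$. This proves the first assertion.

For the second, suppose that non-negative solutions exist at $\eta_c$ along a sequence $\tau\to\tau_c$. The equation for $R^2$ gives $\|R\|^2\le\text{const}\,(1+\|R\|)$, so a subsequence converges to a non-negative solution at the critical point.

By Eq. (21), this limit is diagonal and satisfies $R|\sigma^2\rangle=0$. The operator $\Lambda$ is therefore multiplication by $6(\tau_c+\nu)/\sigma$. The off-diagonal elements of Eq. (2) now require

$$(6\tau_c+6\nu-1)(\sigma_i^{-1}+\sigma_j^{-1})=3\xi_2/\Delta\qquad\text{for all }i\ne j,$$

which is impossible for three distinct diameters.

### 7.2. A bound on the largest diameter

Consider a continuous distribution whose density $\rho(\sigma)$ is positive and continuous on $[\sigma_{\min},\sigma_{\max}]$. Define the kernel

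$$\Omega(\sigma,\sigma')=\frac1\Delta\Big[\frac{\sigma+\sigma'}2-c\,\sigma\sigma'-\frac{12\tau\sigma\sigma'}{\sigma+\sigma'}\Big].$$

*Every subinterval of the support carries a real function $f$ with $\langle f|\Omega|f\rangle>0$. If a solution with $J\ge0$ exists, then for each such $f$*

$$\sigma_{\max}\le288\,\tau^2\,\frac{\langle f|\sigma^{-1}|f\rangle}{\langle f|\Omega|f\rangle}. \tag{22}$$

We first prove the bound. In terms of $K$, Eq. (3) reads

$$\frac{24\tau K(\sigma,\sigma')}{\sigma+\sigma'}=\Omega+K^2 .$$

Let $\lambda$ be the supremum of the spectrum of the compact operator $K$. Writing $1/(\sigma+\sigma')=\int_0^\infty e^{-t\sigma}e^{-t\sigma'}dt$, we find

$$\langle f|\Omega|f\rangle\le24\tau\int_0^\infty\langle fe^{-t\sigma}|K|fe^{-t\sigma}\rangle\,dt\le12\tau\lambda\,\langle f|\sigma^{-1}|f\rangle. \tag{23}$$

Thus $\lambda$ is positive, and it is an eigenvalue with a real normalized eigenfunction $e$.

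Choose real orthonormal functions $e_n$ supported in $[\sigma_{\max}-\varepsilon,\sigma_{\max}]$, and put $X_n=|e\rangle\langle e_n|+|e_n\rangle\langle e|$. As $n\to\infty$, compactness gives $\mathrm{Tr}\,X_n^2\to2$ and $\mathrm{Tr}\,KX_n^2\to\lambda$. On the support of $X_n$ we have $1/w\le24\tau/(\sigma_{\max}-\varepsilon)$. The condition $\mathrm{Tr}\,X_nJ[X_n]\ge0$ therefore gives $\lambda\le24\tau/(\sigma_{\max}-\varepsilon)$. Letting $\varepsilon\to0$ and using Eq. (23) proves Eq. (22).

It remains to construct $f$. Put $\mu(\sigma)=2\pi\rho(\sigma)\,\sigma f(\sigma)$ and $F(t)=\int e^{-t\sigma}\mu(\sigma)\,d\sigma$. Then

$$\Delta\,\langle f|\Omega|f\rangle=F(0)\int_0^\infty F\,dt-c\,F(0)^2-12\tau\int_0^\infty F^2dt. \tag{24}$$

Since $\Omega$ is smooth, we may take $\mu$ to be a finite combination of derivatives of a delta function at an interior point $\sigma_*$ of the subinterval, and mollify it afterwards. This allows $F$ to be any polynomial times $e^{-\sigma_*t}$.

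The Laguerre functions $\ell_n(t)=e^{-\sigma_*t}L_n(2\sigma_*t)$ satisfy

$$\ell_n(0)=1,\qquad\int_0^\infty\ell_n\,dt=\frac{(-1)^n}{\sigma_*},\qquad\int_0^\infty\ell_n\ell_{n'}\,dt=\frac{\delta_{nn'}}{2\sigma_*}.$$

For $F=(2p)^{-1}\sum_{n=0}^{2p-1}[1+(-1)^n\alpha]\,\ell_n$, the right side of Eq. (24) equals

$$\frac{\alpha}{\sigma_*}-c-\frac{3\tau(1+\alpha^2)}{p\,\sigma_*}.$$

This is positive if $\alpha>c\sigma_*$ and the integer $p$ is large enough, which completes the proof.

Now consider truncations of a fixed Schulz or log-normal distribution. As the cutoffs are removed, $\xi_2$ and $\Delta$ converge, so a single $f$ can be used and the right side of Eq. (22) stays bounded. *At every non-zero density and finite temperature, the physical PY branch of case IV therefore ceases to exist once the upper cutoff is large enough.*

This holds however small $s>0$ may be. The adhesion length $w_{ij}$ grows without bound with particle size, and the rare large spheres eventually make the equations singular. A finite-order expansion in $s$, which involves only a few moments, does not detect the effect. Results for case IV must accordingly be understood with a finite upper cutoff.

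## 8. Conclusions

We have solved the polydisperse SHS model in the PY approximation for all additive stickiness laws, with no restriction on the number of species or the width of the distribution. For cases I, II and V, this replaces both the truncated closures and the weak-polydispersity expansion of Ref. [8] by the explicit formulae (6), (19) and (20).

In case II, the compressibility-route critical point is independent of the distribution, and the gap without solutions is known exactly. In case IV, polydispersity raises the top of that gap, and unbounded distributions of the usual type admit no physical solution.

Two tasks remain. Case IV with bounded sizes still has no closed solution. Also, we have not evaluated the energy-route cloud and shadow curves numerically. Our statements about widening concern the domain of the PY solution rather than the coexistence region, whose calculation at finite polydispersity can now start from Eq. (20).
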